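\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\ori}{\mathrm{or}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Characters of the twisted cohomology of $\overline{M_{0,n}}(\RR)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rains gave a product formula for the graded character of $S_n$ on the
rational cohomology of $\overline{M_{0,n}}(\RR)$. We extend it to cohomology
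twisted by the orientations of the tangent lines at a set $I$ of marked
points. For a nonempty proper subset $I$ such that $|I|$ or $n-|I|$ is odd, we
show that the rational cohomology vanishes outside the middle degree, that its
character is an explicit product, and that all integral torsion has order two.
For odd $n$ this determines the action of the hyperoctahedral group on the
cohomology of the moduli space of real curves with tangent directions. The
parity condition cannot be dropped. When it fails, the cohomology occupies
exactly two degrees, and for $n=8$, $|I|=2$ it has rank $109$ in each and
contains $3$-torsion.
\end{abstract}

\maketitle

\section{Introduction}

For $n\ge3$, let $M_n=\overline{M_{0,n}}(\RR)$ be the manifold of real stable
curves of genus $0$ with $n$ real marked points. It is closed and connected,
of dimension $n-3$, and $S_n$ acts on it by relabelling. Its rational
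cohomology ring was found in \cite{EHKR}, and Rains \cite{R1} computed the
graded character. To state his result, put
\[
[c]_{l,0}=1,\qquad
[c]_{l,m}=c\prod_{0\le i\le m-2}\bigl(c+l(m-2-2i)\bigr)\quad(m\ge1),
\]
and $[c]_{1,-1}=c/(c^2-1)$. If $\pi$ has $m_1+1$ fixed points and $m_l$ cycles
of each length $l>1$, then
$P(\pi;t):=\sum_k(-t)^k\Tr(\pi|H^k(M_n,\QQ))$ equals
\begin{equation}\label{eq:rains}
\prod_{l\ge1}t^{lm_l/2}
\Bigl[\sum_{\text{odd }k|l}\mu(k)t^{-l/2k}
+\sum_{k\ge1:\,2^k|l}2^{-k}l\,m_{2^{-k}l}\Bigr]_{l,m_l}.
\end{equation}

The orientations of the tangent line at the $i$th marked point form a local
system $L_i$ on $M_n$ with fibre $\ZZ$. For $I\subset\{1,\dots,n\}$ let
$L_I=\bigotimes_{i\in I}L_i$. The stabilizer of $I$ acts on $L_I$, permuting
the factors without signs. These systems interpolate between the constant
sheaf and the orientation sheaf, and by the Thom isomorphism they govern the
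cohomology of $M_n$ with supports in any closed boundary stratum. Our main
result is a product formula for their cohomology.

\begin{thm}\label{thm:main}
Let $\pi\in S_n$ preserve $I$, with $a_l$ cycles of length $l$ outside $I$ and
$b_l$ inside $I$. Let $d$ be the length of its shortest cycle, and set
\[
n_l=a_l+b_l,\qquad
o_l=\sum_{k\ge1:\,2^k|l}2^{-k}l\,(a_{2^{-k}l}-b_{2^{-k}l}).
\]
Define $\chi_I(\pi)=\kappa\prod_{l>d}[o_l]_{l,n_l}$, where
\[
\kappa=\begin{cases}
[1]_{1,n_1-1}, & d=1,\ n_1\ne2,\\[2pt]
(a_1-b_1)/2, & d=1,\ n_1=2,\\[2pt]
\displaystyle\Bigl(\sum_{\text{odd }k|d}\frac{\mu(k)d}{2k}\Bigr)
\prod_{0\le i\le n_d-2}d(n_d-2-2i), & d>1.
\end{cases}
\]
\begin{enumerate}
\item For every $I$,
$\ \sum_k(-1)^k\Tr(\pi|H^k(M_n,L_I\otimes\QQ))=\chi_I(\pi)$.
\item Suppose that $0<|I|<n$ and that $|I|$ or $n-|I|$ is odd. Then
\[
\sum_k(-t)^k\Tr(\pi|H^k(M_n,L_I\otimes\QQ))=t^{(n-3)/2}\chi_I(\pi),
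\]
both sides being zero if $n$ is even. Moreover, each $H^k(M_n,L_I)$ is a
direct sum of copies of $\ZZ$ and $\ZZ/2$.
\end{enumerate}
\end{thm}

Let $\widetilde M_n$ be the $2^n$-fold cover of $M_n$ which parametrizes
curves with a tangent direction at each marked point. The hyperoctahedral
group $B_n$ acts on it, and \eqref{eq:rains} is the character of the part of
its cohomology fixed by all sign changes. For odd $n$ we obtain the whole
character.

\begin{cor}\label{cor:B}
Let $n$ be odd and let $w\in B_n$ have underlying permutation $\pi$. For a
$\pi$-stable set $I$, let $\epsilon_I$ be the product of the signs of the
cycles of $w$ in $I$, and put $\epsilon=\epsilon_{\{1,\dots,n\}}$. Then
\begin{multline*}
\sum_k(-t)^k\Tr(w|H^k(\widetilde M_n,\QQ))\\
=P(\pi;t)+\epsilon\sgn(\pi)\,t^{n-3}P(\pi;1/t)
+t^{(n-3)/2}\sum_{\substack{\pi(I)=I\\0<|I|<n}}\epsilon_I\chi_I(\pi).
\end{multline*}
\end{cor}

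It is natural to ask whether Theorem \ref{thm:main}(2) holds without the
parity condition. Both of its conclusions fail.

\begin{thm}\label{thm:even}
Suppose that $|I|$ and $n-|I|$ are positive and even. Then
$H^k(M_n,L_I\otimes\QQ)$ is nonzero exactly for $k=(n-4)/2$ and $k=(n-2)/2$,
and these two spaces have the same dimension. For $n=8$ and $|I|=2$ this
dimension is $109$, and $H^3(M_8,L_I)$ has an element of order $3$.
\end{thm}

\begin{rems}
1. For $n$ odd and $0<|I|<n$, the middle cohomology has dimension
$(n-2)!!\,(n-4)!!$, whatever $I$ is. The number of summands $\ZZ/2$ in
Theorem \ref{thm:main}(2) is also determined, since $L_I$ is trivial modulo
$2$ and $\dim H^k(M_n,\FF_2)=\dim H^{2k}(\overline{M_{0,n}}(\CC),\QQ)$ by
\cite{EHKR}.

2. The closest earlier results concern $|I|\le1$ and the dual cases
$|I|\ge n-1$. A single $L_i$ corresponds to Kapranov's double cover
\cite{Ka}. Rains \cite{R2} proved that $M_n$ has no odd torsion, and
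\cite[Thm.~8.1]{R2} expresses one twisted homology of a real De
Concini--Procesi model by poset cohomology; the posets relevant to $M_n$ were
studied in \cite{CHR}. An operadic treatment of the untwisted case is given in
\cite{KW}. Liu and Peng \cite{LP} treat the trivial twist, the twist at one
marked point and their duals for all $n$, as well as all twists for $n\le6$.

3. The paper \cite{LP} addresses a conjecture of Hennig
\cite[Conj.~3.2.2]{Hg} on the Milnor--Witt cohomology of $\overline{M_{0,n}}$
twisted by any line bundle. It predicts three kinds of summands: free ones,
and kernels and cokernels of the Hopf element $\eta$. On real points $\eta$
becomes multiplication by $2$, so the topological counterpart of the
conjecture is that only $\ZZ$ and $\ZZ/2$ occur. Theorem \ref{thm:main}(2)
proves this counterpart for the twists it covers, and Theorem \ref{thm:even}
disproves it in general.

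4. In the situation of Theorem \ref{thm:even} we know the difference of the
two characters, by Theorem \ref{thm:main}(1), but we do not determine them
separately in general. Since $109$ is prime, even their dimension is not
always a product of small factors like those above.
\end{rems}

In Section 2 we prove a vanishing theorem, by following $L_I$ through a
presentation of the universal curve as an iterated blow-up. This reduces
Theorem \ref{thm:main} to its first part. In Section 3 we compute the cycle
index of the Euler characters by counting fixed points on strata, and in
Section 4 we extract its coefficients. For $I=\emptyset$ this is a direct
computation of $P(\pi;1)$ of the kind suggested at the end of \cite{R1}.
Section 5 proves Theorem \ref{thm:even}.

\medskip
\noindent{\bf Notation}

We label marked points by any finite set $S$ with $|S|\ge3$, and write
$\overline M_S$ for the moduli space and $M_S$ for its real locus. We omit
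braces around singletons. A line bundle or divisor $D$ on a real variety gives
a sign local system $L(D)$ on the real locus, depending only on the class of
$D$ modulo $2$. Thus $L_i=L(\psi_i)$, where $\psi_i$ is the cotangent line.
Orientation sheaves are denoted by $\ori$. We use the following standard
facts \cite{ACG}.
\begin{itemize}
\item The canonical class is $\sum_i\psi_i$ minus twice the boundary.
\item On the universal curve $f:\overline M_{S\cup x}\to\overline M_S$, with
sections $\sigma_i$, one has $\psi_i=f^*\psi_i+\sigma_i$.
\item The boundary divisor
$D_T\cong\overline M_{T\cup\bullet}\times\overline M_{(S\setminus T)\cup\circ}$
has normal bundle $-\psi_\bullet-\psi_\circ$, and $\psi_i$ restricts to
$\psi_i$ on the factor containing $i$.
\end{itemize}

\section{The twisted cohomology of $M_n$}

In this section $h^*(Y,L)$ denotes either $H^*(Y,L\otimes F)$ for a field $F$
of characteristic other than $2$, or the cohomology of
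$H^*(Y,L\otimes\FF_2)$ with respect to the Bockstein differential of $L$. In
either case the K\"unneth formula and Poincar\'e duality hold. We abbreviate
$h^k(M_S,L_I)$ to $h^k(S,I)$.

\begin{lem}\label{lem:dual}
There is an equivariant isomorphism $L_S\cong\ori_{M_S}\otimes\sgn$. In
particular, $h^k(S,I)$ is dual to $h^{|S|-3-k}(S,S\setminus I)$.
\end{lem}

\begin{proof}
The formula for the canonical class gives $L_S\cong\ori_{M_S}$. As $M_S$ is
connected, the two equivariant structures differ by a character. For
$|S|\ge4$, the transposition $(ij)$ fixes $D_{\{i,j\}}$ pointwise, by
reflecting the circle that carries $i$ and $j$. There it acts by $-1$ on the
normal line and by $(-1)^2$ on $L_S$. For $|S|=3$ it acts by $(-1)^3$ on $L_S$
and trivially on the orientation of a point.
\end{proof}

The untwisted case of the first sequence below is the blow-up sequence used in
\cite{R2}.

\begin{lem}\label{lem:blowup}
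Let $q:Y'\to Y$ be the real blow-up of a closed manifold along a closed
submanifold $Z$ of codimension $2$, with normal bundle $N$ and exceptional
divisor $E$. For any sign local system $L$ on $Y$ there are exact sequences
\begin{gather*}
h^{k-2}(Z,L\otimes\ori_N)\to h^k(Y,L)\xrightarrow{q^*}h^k(Y',q^*L)
\to h^{k-1}(Z,L\otimes\ori_N),\\
h^{k-1}(Z,L)\to h^k(Y',q^*L\otimes L(E))\xrightarrow{q_*}h^k(Y,L).
\end{gather*}
\end{lem}

\begin{proof}
The fibres over $Z$ are circles, so $q_*\ZZ=\ZZ$, while $R^1q_*\ZZ$ is $\ori_N$
supported on $Z$. The resulting exact triangle gives the first sequence over a
field. Modulo $2$ the map $q$ has degree one, so $q^*$ is injective. The
triangle then gives a short exact sequence of Bockstein complexes, and hence
the first sequence in the Bockstein case too. Since
$\ori_{Y'}=q^*\ori_Y\otimes L(E)$, the second sequence is Poincar\'e dual to
the first one for $L\otimes\ori_Y$.
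\end{proof}

Fix $I\subset S$, $j\in S$ and $x\notin S$. For $T\subset S\setminus j$ with
$2\le|T|\le|S|-2$, put $S'=T\cup\bullet$, $S''=(S\setminus T)\cup\circ$ and
\[
(I',I'')=\begin{cases}
((I\cap T)\cup\bullet,\ I\setminus T),&|I\cap T|\text{ even},\\
(I\cap T,\ (I\setminus T)\cup\circ),&|I\cap T|\text{ odd}.
\end{cases}
\]
Note that $|I'|$ is always odd, and that $|I'|+|I''|=|I|+1$.

\begin{prop}\label{prop:rec}
If $h^k(S\cup x,I)\ne0$, then one of the following holds.
\begin{itemize}
\item[(a)] $|I|$ is even, and $h^k(S,I\setminus j)$ or $h^{k-1}(S,I\cup j)$ is
nonzero.
\item[(b)] For some $T$ and some $k'+k''=k-1$, both $h^{k'}(S',I')$ and
$h^{k''}(S'',I'')$ are nonzero.
\end{itemize}
\end{prop}

\begin{proof}
Contracting all components which do not carry $j$ maps the universal curve
$\overline M_{S\cup x}$ to a $\PP^1$-bundle $C_0$ over $\overline M_S$. By
\cite[Thm.~3.3.1]{CGK}, applied to trees of projective lines, this map is a
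composite of blow-ups $q:C_{r+1}\to C_r$. There is one for each $T$ as above,
in order of decreasing $|T|$. The centre $Z_T$ maps isomorphically to $D_T$.
Over each point of $D_T$ it is the point to which the branch carrying $T$ has
been contracted, and the blow-up restores the first component of that branch.

Let $s_i\subset C_r$ be the image of $\sigma_i$. It is a section through smooth
points of the fibres. It contains $Z_T$ if $i\in T$, and is disjoint from
$Z_T$ otherwise. Along $Z_T$ the vertical tangent line is $-\psi_\circ$. The
normal bundle $N$ of $Z_T$ therefore has determinant
$-\psi_\bullet-2\psi_\circ$, so $\ori_N=L_\bullet$.

On $C_r(\RR)$ let $L^{(r)}$ be the pullback of $L_I$ from $M_S$, tensored with
$L(\sum_{i\in I}s_i)$. At the last stage this is the system $L_I$ of
$M_{S\cup x}$. By the previous paragraph,
\[
L^{(r+1)}=q^*L^{(r)}\otimes L(E)^{\otimes|I\cap T|},\qquad
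L^{(r)}|_{Z_T}=L_{I\cap T}\boxtimes
\bigl(L_{I\setminus T}\otimes L_\circ^{\otimes|I\cap T|}\bigr).
\]
Apply the first sequence of Lemma \ref{lem:blowup} if $|I\cap T|$ is even, and
the second if it is odd. In both cases $h^k(C_{r+1}(\RR),L^{(r+1)})$ lies
between $h^k(C_r(\RR),L^{(r)})$ and
$h^{k-1}(M_{S'}\times M_{S''},L_{I'}\boxtimes L_{I''})$. So if (b) fails, then
$h^k(C_0(\RR),L^{(0)})\ne0$.

The system $L^{(0)}$ has monodromy $(-1)^{|I|}$ along the fibres of the circle
bundle $C_0(\RR)$. If $|I|$ is odd, its only nonzero direct image is $\ZZ/2$
in degree $1$. Its integral cohomology is then killed by $2$, and $h^*=0$. If
$|I|$ is even, $L^{(0)}$ is pulled back from its restriction
$L_{I\setminus j}$ to $s_j$. The fibres have orientation system $L_j$, and the
section $s_j$ gives a splitting
\[
h^k(C_0(\RR),L^{(0)})\cong h^k(S,I\setminus j)\oplus h^{k-1}(S,I\cup j).\qedhere
\]
\end{proof}

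\begin{thm}\label{thm:vanish}
Let $I\subset\{1,\dots,n\}$, and put $b=|I|$, $a=n-b$.
\begin{enumerate}
\item If $a$ and $b$ are odd, then $h^*(M_n,L_I)=0$.
\item If $b>0$, then $h^k(M_n,L_I)=0$ for $2k<n-4$.
\item If $a>0$, then $h^k(M_n,L_I)=0$ for $2k>n-2$.
\end{enumerate}
\end{thm}

\begin{proof}
We use induction on $n$, the case $n=3$ being trivial. By Lemma
\ref{lem:dual}, it suffices to prove (1), to prove (2) when $a>0$, and to
prove (3) when $b=0$. In each case we can write the set of labels as $S\cup x$
with $x\notin I$. Choose $j\in S$, with $j\in I$ if $b>0$. Suppose that
$h^k(S\cup x,I)\ne0$, and apply Proposition \ref{prop:rec}. In case (b) we have
$|S'|+|S''|=n+1$. Also $|S'|$ is odd, by (1) and the oddness of $|I'|$.

If $a$ and $b$ are odd, we must be in case (b). Then $|S''|$ is even and
$|I''|$ is odd, which contradicts (1) for $S''$.

Suppose $a,b>0$. In case (b), both $I'$ and $I''\ni j$ are nonempty, so
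\[
2k\ge(|S'|-3)+(|S''|-4)+2=n-4.
\]
In case (a), if $h^k(S,I\setminus j)\ne0$, then $|S|$ is odd by (1), and
$2k\ge|S|-3=n-4$. If instead $h^{k-1}(S,I)\ne0$, then $2k\ge|S|-2=n-3$.

Suppose $b=0$. In case (b), $I'=\{\bullet\}$ and $I''=\emptyset$, so
\[
2k\le(|S'|-3)+(|S''|-2)+2=n-2.
\]
In case (a), if $h^k(S,\emptyset)\ne0$, then $2k\le n-3$. If instead
$h^{k-1}(S,\{j\})\ne0$, then $|S|$ is odd by (1), and $2k\le|S|-1=n-2$.
\end{proof}

\begin{cor}\label{cor:middle}
Under the hypothesis of Theorem \ref{thm:main}(2), $h^k(M_n,L_I)=0$ unless
$2k=n-3$, and the torsion of $H^*(M_n,L_I)$ is killed by $2$.
\end{cor}

\begin{proof}
The first claim follows from (1) if $n$ is even, and from (2) and (3) if $n$
is odd. A summand $\ZZ/p^r$ with $p$ odd would contribute to two consecutive
degrees of the cohomology over $\FF_p$. A summand $\ZZ/2^r$ with $r\ge2$ would
do the same in Bockstein cohomology.
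\end{proof}

\section{Cycle indices}

We use variables $x_l$ for cycles outside $I$ and $y_l$ for cycles inside $I$,
both of degree $l$, and put $z_l=x_l+y_l$. For a series $G$, let $G_l$ be the
result of the substitution $x_i\mapsto x_{li}$, $y_i\mapsto y_{li}$. The cycle
index of the twisted Euler characters is
\[
Z=\sum_{a+b\ge3}\frac1{a!\,b!}\sum_{\pi\in S_a\times S_b}
\sum_k(-1)^k\Tr(\pi|H^k(M_{a+b},L_I\otimes\QQ))\prod_lx_l^{a_l}y_l^{b_l},
\]
where $I$ consists of the last $b$ labels. Define $Z^\circ$ in the same way
from the compactly supported cohomology of the locus of smooth curves. We
write $\varphi$ for Euler's function.

\begin{lem}\label{lem:open}
We have
\[
Z^\circ=\sum_{e\ge1}\frac{\varphi(e)}{2e}\log(1+z_e)
+\frac{(1+x_1-y_1)^2z_2}{4(1+z_2)}-\frac{z_1}2+\frac{z_1^2}4-\frac{z_2}2.
\]
\end{lem}

\begin{proof}
The smooth curves in $M_n$ form a disjoint union of open cells. These are
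permuted transitively by $S_n$, with dihedral stabilizer of order $2n$. So we
must average over the elements $g$ of the dihedral group, and sum over the
$g$-stable sets $I$. If the fixed locus of $g$ in the cell has dimension $m$,
then $g$ acts on the orientation of the cell by $(-1)^{n-3-m}$, and its
alternating trace on $H_c^*$ is $(-1)^m$. An orientation of the circle
trivializes $L_I$ over the cell. Rotations preserve this trivialization, and
reflections multiply it by $(-1)^{|I|}$.

For $n=er$ there are $\varphi(e)$ rotations of order $e$. They have $m=r-1$ if
$e>1$, and $m=r-3$ if $e=1$. Together they contribute
$\varphi(e)(-1)^{r-1}z_e^r/(2er)$.

A reflection with $r$ two-cycles and $u$ fixed points has $m=r-1$, so its sum
over $I$ is $(-1)^{r-1}z_2^r(x_1-y_1)^u$. The reflections with $u=0,1,2$ make
up the fractions $\frac14,\frac12,\frac14$ of the dihedral group for
$n=2r+u$.

Summing over all $r\ge1$ gives the first two terms of the formula. The other
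three remove the contributions with $n\le2$.
\end{proof}

We pass to the compactification by summing over trees, as Getzler \cite{Ge}
did in the complex case.

\begin{thm}\label{thm:cycle}
The series $R=1+z_1+\partial Z/\partial x_1$ satisfies
\begin{equation}\label{eq:R}
\log R=\tfrac12\log R_2+\arcsinh\bigl(x_1R_2^{1/2}+y_1R_2^{-1/2}\bigr).
\end{equation}
In degrees at least $3$, the series $Z$ agrees with
\[
Z^+=\sum_{e\ge1}\frac{\varphi(e)}{2e}\log R_e+\frac{x_1R+y_1R^{-1}}2.
\]
\end{thm}

\begin{proof}
Stratify $M_n$ by dual trees. Each stratum is a product of spaces of smooth
curves. The restriction of $L_I$ to it is, equivariantly, the external product
of the corresponding systems, with no twist at the nodes. Alternating traces
on $H_c^*$ are additive and obey the K\"unneth formula, so the usual rules for
substituting cycle indices apply \cite{BLL}, \cite[\S3]{R1}.

The series $U=\partial Z/\partial x_1$ is the cycle index for curves with an
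additional untwisted marked point. Let a hat denote the substitution
$x_l\mapsto x_l+U_l$, which replaces each untwisted point either by itself or
by a branch. Decomposing a curve at the component carrying the additional
point gives $U=\widehat{\partial Z^\circ/\partial x_1}$. The hat sends $1+z_l$
to $R_l$ and $1+x_1-y_1$ to $R-2y_1$. By Lemma \ref{lem:open}, therefore,
\[
R-1-z_1=\frac1{2R}+\frac{(R-2y_1)(1-R_2^{-1})}2+\frac R2-1,
\]
that is,
\begin{equation}\label{eq:quad}
(R-2y_1)/R_2=2x_1+R^{-1}.
\end{equation}
This says that $\sinh\log(RR_2^{-1/2})=x_1R_2^{1/2}+y_1R_2^{-1/2}$, which is
\eqref{eq:R}.

For any automorphism of a finite tree, the number of fixed vertices, plus the
number of fixed edges, minus the number of fixed oriented edges, is $1$ (the
dissymmetry theorem \cite{BLL}). Curves with a distinguished vertex, edge, or
oriented edge of the dual tree have cycle indices $\widehat{Z^\circ}$,
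$(U^2+U_2)/2$ and $U^2$ respectively. Hence
\begin{align*}
Z={}&\sum_{e\ge1}\frac{\varphi(e)}{2e}\log R_e
+\frac{(R-2y_1)^2(1-R_2^{-1})}4\\
&-\frac{R-1}2+\frac{(R-1)^2}4-\frac{R_2-1}2+\frac{U_2-U^2}2.
\end{align*}
Substituting $U=R-1-z_1$ and using \eqref{eq:quad} in the second term gives
$Z=Z^+-z_1-(x_1^2-y_1^2+z_2)/2$.
\end{proof}

By \eqref{eq:R} and induction on the degree, $R_l$ involves only the variables
with indices $l,2l,4l,\dots$.

\section{The explicit graded character}

As in \cite{CHR,R1}, the product structure comes from the function
$g(s)=\exp(c\arcsinh s)$. It satisfies $(1+s^2)g''+sg'=c^2g$, so
$g^{(m+2)}(0)=(c^2-m^2)g^{(m)}(0)$, and hence
\begin{equation}\label{eq:taylor}
\exp(c\arcsinh s)=\sum_{m\ge0}[c]_{1,m}\frac{s^m}{m!}.
\end{equation}
Fix $\pi$ as in Theorem \ref{thm:main}. Let $\Delta_l$ be the operator which
applies $(l\,\partial/\partial x_l)^{a_l}(l\,\partial/\partial y_l)^{b_l}$ and
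then sets $x_l=y_l=0$. The alternating trace of $\pi$ is the result of
applying all the $\Delta_l$ to $Z^+$.

\begin{lem}\label{lem:step}
For an indeterminate $c$,
\[
\Delta_lR_l^{c/l}=[c]_{l,n_l}\,R_{2l}^{(c+l(a_l-b_l))/2l}.
\]
In particular, $\Delta_lR_l^{o_l/l}=[o_l]_{l,n_l}R_{2l}^{o_{2l}/2l}$.
\end{lem}

\begin{proof}
By \eqref{eq:R} and \eqref{eq:taylor},
\[
R_l^{c/l}=R_{2l}^{c/2l}\sum_{m\ge0}[c/l]_{1,m}
\frac{(x_lR_{2l}^{1/2}+y_lR_{2l}^{-1/2})^m}{m!}.
\]
Here $R_{2l}$ does not involve $x_l$ or $y_l$, and $l^m[c/l]_{1,m}=[c]_{l,m}$.
The last claim follows from $o_{2l}=o_l+l(a_l-b_l)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first show that
\begin{equation}\label{eq:first}
\Delta_d\cdots\Delta_1Z^+=\kappa\,R_{2d}^{(a_d-b_d)/2}
=\kappa\,R_{2d}^{o_{2d}/2d}.
\end{equation}

Suppose $d=1$. Put $\xi=x_1R_2^{1/2}$, $\zeta=y_1R_2^{-1/2}$ and
$\theta=\arcsinh(\xi+\zeta)$. Up to terms free of $x_1$ and $y_1$, the series
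$Z^+$ equals
\[
\frac{\theta+\xi\exp(\theta)+\zeta\exp(-\theta)}2
=\int_0^{\xi+\zeta}\sqrt{1+s^2}\,ds+\frac{\xi^2-\zeta^2}2.
\]
Since $\sqrt{1+s^2}=\exp(\arcsinh s)-s$, equation \eqref{eq:first} follows
from \eqref{eq:taylor}.

Suppose $d>1$. The operators $\Delta_1,\dots,\Delta_{d-1}$ set the variables
of index less than $d$ to zero. After this, $\log R_e=\frac12\log R_{2e}$ for
$e<d$. Up to terms free of $x_d$ and $y_d$, the series $Z^+$ thus becomes
\[
\frac1{2d}\Bigl(\sum_{i\ge0:\,2^i|d}\varphi(2^{-i}d)\Bigr)\log R_d
=\Bigl(\sum_{\text{odd }k|d}\frac{\mu(k)}{2k}\Bigr)\log R_d.
\]
Differentiating Lemma \ref{lem:step} at $c=0$ gives
\[
\Delta_d\log R_d=d\prod_{0\le i\le n_d-2}d(n_d-2-2i)\cdot R_{2d}^{(a_d-b_d)/2},
\]
which proves \eqref{eq:first} in this case too.

If every cycle length has the form $2^id$, we now apply Lemma \ref{lem:step}
for $l=2d,4d,\dots$ and obtain $\chi_I(\pi)$. Otherwise let $l$ be the least
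cycle length not of this form. Then $\Delta_l$ kills \eqref{eq:first}. Also
$o_l=0$, so $\chi_I(\pi)=0$ as well. This proves (1), and (2) follows from (1)
and Corollary \ref{cor:middle}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}]
Decomposing under the group of sign changes gives
$H^*(\widetilde M_n,\QQ)=\bigoplus_IH^*(M_n,L_I\otimes\QQ)$. The element $w$
preserves the summands with $\pi(I)=I$, and acts on them as $\epsilon_I\pi$.
Use \eqref{eq:rains} for $I=\emptyset$, Lemma \ref{lem:dual} for $|I|=n$, and
Theorem \ref{thm:main} for the rest.
\end{proof}

The vanishing theorem also gives information about the modular
representations.

\begin{cor}
Let $n=a+b$ be odd, with $a>0$ and $b=|I|>0$, and let $p$ be an odd prime. The
$\FF_p[S_a\times S_b]$-module $H^{(n-3)/2}(M_n,L_I\otimes\FF_p)$ is projective
if and only if $p\nmid\gcd(a,b)$.
\end{cor}

\begin{proof}
An automorphism of odd order of a real projective line is trivial if it fixes
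a real point. Passing from component to component, we see that a permutation
of order $p$ which fixes a label has no fixed point in $M_n$. So if
$p\nmid\gcd(a,b)$, a Sylow $p$-subgroup $G$ of $S_a\times S_b$ acts freely. The
cohomology is then computed by a bounded complex of free $\FF_p[G]$-modules,
exact in all degrees but one. Free $\FF_p[G]$-modules are both projective and
injective, so the complex splits and its cohomology is projective.

If $p\mid\gcd(a,b)$, take $\pi$ with all cycles of length $p$. Since $n/p$ is
odd, $\chi_I(\pi)\ne0$. The $p$-adic cohomology lattice is therefore not
projective, and neither is its reduction.
\end{proof}

\section{The even case}

Let $b=|I|$ and $a=n-b$ be positive and even, and put $m=(n-4)/2$. By Theorem
\ref{thm:vanish}, the cohomology over any field of characteristic other than
$2$ lies in degrees $m$ and $m+1$. As $M_n$ has odd dimension, its Euler
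characteristic is zero. The two rational Betti numbers thus have a common
value $r(a,b)$.

\begin{prop}
We have $r(a,b)>0$.
\end{prop}

\begin{proof}
Each $\psi_i$ has degree $1$ on $\overline{M_{0,4}}$, so $r(2,2)=1$. Lemma
\ref{lem:dual} gives $r(a,b)=r(b,a)$. It is therefore enough to prove
$r(a,b+2)\ge r(a,b)$. Let $|S|=n$ and $j\in I\subset S$, and let $h$ be
rational cohomology.

We claim that the Gysin map $\sigma_{j*}:h^m(S,I)\to h^{m+1}(S\cup x,I)$ is
injective. In the notation of the proof of Proposition \ref{prop:rec},
consider the Gysin maps $s_{j*}:h^m(S,I)\to h^{m+1}(C_r(\RR),L^{(r)})$. For
$r=0$, integration along the fibre is a left inverse. The centres avoid $s_j$,
so these maps are compatible with the maps $q^*$ and $q_*$ of Lemma
\ref{lem:blowup}. When $|I\cap T|$ is odd, composing with $q_*$ shows that
injectivity passes from $C_r$ to $C_{r+1}$. When $|I\cap T|$ is even, the
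kernel of $q^*$ in degree $m+1$ is a quotient of
$h^{m-1}(M_{S'}\times M_{S''},L_{I'}\boxtimes L_{I''})$. This space is zero by
Theorem \ref{thm:vanish}, because
\[
2(m-1)=n-6<(|S'|-3)+(|S''|-4).
\]
The claim follows.

Now adjoin two labels $u,v$ to both $S$ and $I$. The real locus of
$D_{\{j,u,v\}}$ is $M_{\{j,u,v,\bullet\}}\times M_S$, and
$L_{\{j,u,v,\bullet\}}$ is trivial on the first factor. Applying the Gysin map
of this divisor to classes $1\otimes\gamma$ defines a map
\[
h^m(S,I)\to h^{m+1}(S\cup\{u,v\},I\cup\{u,v\}).
\]
The divisor meets $D_{\{u,v\}}\cong\overline M_{S\cup x}$ transversally along
$\sigma_j$. Our map followed by restriction to $D_{\{u,v\}}$ is therefore
$\pm\sigma_{j*}$, so our map is injective.
\end{proof}

It remains to treat $n=8$ and $I=\{7,8\}$. From now on the coefficient field
$F$ is $\QQ$ or $\FF_3$, and $V_\lambda$ denotes the irreducible rational
representation indexed by $\lambda$.

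Let $X_T$ be the real Losev--Manin space \cite{LM} of chains of lines joining
$7$ to $8$, with further points labelled by $T$ which are allowed to coincide.
Write $X_N$ when $T=\{1,\dots,N\}$. This is the real permutohedral toric
variety of dimension $N-1$. Its toric boundary has class $\psi_7+\psi_8$, so
its orientation sheaf is $L_{\{7,8\}}$. We need the following results of
Henderson \cite[Cor.~1.3, \S3, Prop.~4.1]{Hen}. They rest on
\cite[Thm.~3.7]{R2}, which also shows that $X_N$ has no odd torsion, the poset
involved being Cohen--Macaulay over $\ZZ$.
\begin{itemize}
\item The nonzero Betti numbers of $X_2,X_3,X_4,X_6$, starting in degree $0$,
are $(1,1)$, $(1,3)$, $(1,6,5)$ and $(1,15,75,61)$.
\item $H^1(X_N,\QQ)$ has a basis of classes $\nu_{ij}=-\nu_{ji}$ pulled back
from $X_{\{i,j\}}$. Dually, $H_1(X_N,\QQ)=\bigwedge^2\QQ^N$.
\item $A:=H^2(X_4,F)$ is the space of functions of sum zero on the six
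two-element subsets of $\{1,2,3,4\}$, tensored with $\sgn$.
\end{itemize}
The last statement also follows, for either field, from the first sequence of
Lemma \ref{lem:blowup}. Indeed, $X_4$ is $\RR\PP^3$ blown up at four points and
then along six lines, so $A$ is the kernel of the sum of six Gysin
isomorphisms onto $H^3(\RR\PP^3,F)=\sgn$.

Pullback gives an isomorphism
\begin{equation}\label{eq:ind}
\bigoplus_{|T|=4}H^2(X_T,F)\cong H^2(X_6,F).
\end{equation}
To see this, embed $X_T$ in $X_6$ by attaching a fixed line carrying the other
two points. For $T'\ne T$ the composite $X_T\to X_{T'}$ factors through
$X_{T\cap T'}$, whose $H^2$ is zero. So the map is injective, and the
dimensions agree.

For a partition $\rho$ of $\{1,\dots,6\}$, let $X_\rho\cong X_{|\rho|}$ be the
submanifold of $X_6$ on which the points in each block coincide. We identify a
triple $\tau$ with the partition having $\tau$ as its only nontrivial block.
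Let $K_F$ be the kernel of the restriction map
\[
\delta:H^2(X_6,F)\to\bigoplus_{|\tau|=3}H^2(X_\tau,F).
\]

\begin{lem}\label{lem:K}
We have $K_\QQ\cong V_{2211}\oplus V_{222}$, of dimension $14$. The module
$K_{\FF_3}$ has a submodule with the Brauer character of $V_{21111}$.
\end{lem}

\begin{proof}
Write a class as $(\alpha_T)$ using \eqref{eq:ind}. If $|T\cap\tau|\ge2$, then
$\alpha_T$ restricts to zero on $X_\tau$, since the map $X_\tau\to X_T$ factors
through $X_3$ or $X_2$. So the $\tau$-component of $\delta\alpha$ is
$\sum_{i\in\tau}\alpha_{\tau^c\cup i}$, where $i$ is identified with the block
$\tau$.

Over $\QQ$ we use a Laplacian argument, as in \cite{DW}. Give all summands the
inner product induced by one invariant inner product on
$A=V_{211}\oplus V_{22}$. On the summand indexed by $T$, the operator
$\delta^*\delta$ is then $4+\sum_{i\in T,\,i'\notin T}(i\,i')$. The sum of all
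transpositions acts on $V_\lambda$ by the sum $c(\lambda)$ of the contents of
$\lambda$. Hence, on the constituent $V_\lambda$ of the representation induced
from $V_\mu\subset A$, the eigenvalue of $\delta^*\delta$ is
$3+c(\lambda)-c(\mu)$. Pieri's rule gives the following table, and with it the
first claim.
\[
\begin{array}{c|cccc|ccc}
\mu&\multicolumn{4}{c|}{211}&\multicolumn{3}{c}{22}\\ \hline
\lambda&411&321&3111&2211&42&321&222\\
\text{eigenvalue}&8&5&2&0&8&3&0
\end{array}
\]

Over $\FF_3$, a constant function on six elements has sum zero, so $A$
contains $\sgn$. This induces a submodule $\bigwedge^4\FF_3^6$ of
\eqref{eq:ind}, on which $\delta$ is the Koszul differential
$\bigwedge^4\FF_3^6\to\bigwedge^3\FF_3^6$. The Koszul complex is exact over
$\ZZ$, so the kernel is a reduction of $\bigwedge^4V_{51}=V_{21111}$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:even}]
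Let $p:M_8\to X_6$ contract the components off the chain from $7$ to $8$. Then
$L_I\cong p^*\ori_{X_6}$, and we give it the $S_6$-action of $\ori_{X_6}$. We
compute $H^2$ by the Leray spectral sequence of $p$.

The fibres of $p$ are the products $\prod_BM_{B\cup\bullet}$, where $B$ runs
over the maximal sets of at least two coinciding points. We recall from
\cite{EHKR} (see \cite[\S2]{R1}) that $H^*(M_{B\cup\bullet},\QQ)$ is generated
by classes $\omega_{ijk\bullet}$ pulled back from $M_4$, which form a basis of
$H^1$. It is a direct sum of spaces $\Lambda[\rho]$, indexed by the partitions
$\rho$ of $B$ into odd blocks. Here $\Lambda[\rho]$ is spanned by the monomials
whose triples generate $\rho$. It has degree $(|B|-|\rho|)/2$ and is the tensor
product of the spaces attached to the blocks. The global class $\omega_{ijk7}$
restricts to $\omega_{ijk\bullet}$ on a fibre where $i,j,k$ coincide, and to
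zero on the other fibres. Hence
\[
R^qp_*F=\bigoplus_\rho\Lambda[\rho]\otimes F_{X_\rho},
\]
where $\rho$ runs over the partitions with $6-2q$ blocks, all odd. Over
$\FF_3$ we use this only for $q\le1$. It holds there because the
$\omega_{ijk\bullet}$ are also a basis of $H^1$ over $\ZZ[1/2]$ \cite{EHKR,R2}.

The normal bundle of $X_\rho$ is orientable, since $X_\rho$ and $X_6$ both have
orientation sheaf $L_{\{7,8\}}$. Let $W_\rho$ be $\Lambda[\rho]$ tensored with
its line of orientations. By Poincar\'e duality,
\[
E_2^{s,q}=\bigoplus_\rho W_\rho\otimes H_{5-2q-s}(X_\rho,F).
\]
The differential $d_2$ is induced by a morphism $R^qp_*F\to R^{q-1}p_*F[2]$.
For $|\rho'|=|\rho|+2$, the space
$\Hom(F_{X_\rho},F_{X_{\rho'}}[2])=H^2_{X_\rho\cap X_{\rho'}}(X_{\rho'},F)$
vanishes unless $\rho'$ refines $\rho$, and is then spanned by the Thom class.
So $d_2$ is a sum of pushforwards in homology, tensored with linear maps
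$W_\rho\to W_{\rho'}$.

To identify these maps, take cohomology with supports at a general point $z$
of $X_\rho$, where $|\rho|<6$. The abutment is the cohomology of $M_8$ with
supports in $p^{-1}(z)$. By the Thom isomorphism this is a shift of
$\bigotimes_BH^*(M_{B\cup\bullet},L_\bullet\otimes F)$, taken over the
nontrivial blocks of $\rho$, and it vanishes by Theorem \ref{thm:vanish}(1).
The local spectral sequence has one term $W_{\rho'}$, in position $(5-2q,q)$,
for each partition $\rho'$ into odd blocks refining $\rho$. Only $d_2$ can be
nonzero, so these terms form an exact complex. For a triple $\tau$ this
identifies $W_\tau$ with $F$. For $F=\QQ$ and $\rho$ with two blocks, it then
identifies $W_\rho$ with the functions of sum zero on the triples contained in
a block of $\rho$. These identifications are $S_6$-equivariant.

There are three terms in total degree $2$.

First, $E_2^{0,1}=\bigoplus_\tau H_3(X_\tau,F)=0$. So
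$E_\infty^{2,0}=H_3(X_6,F)$, of dimension $61$.

Second, $d_2:E_2^{1,1}\to E_2^{3,0}$ is the transpose of $\delta$, with
cokernel $K_F^*$. In the Grothendieck group,
\begin{equation}\label{eq:E11}
[E_\infty^{1,1}]=\Bigl[\bigoplus_\tau H_2(X_\tau,F)\Bigr]-[H_2(X_6,F)]+[K_F^*].
\end{equation}
Over $\QQ$ this has dimension $100-75+14=39$.

Third, let $F=\QQ$. An element of $E_2^{0,2}$ has the form
\[
\sum_{\tau\subset B}g(\tau,B)\;\tau\otimes(e_B\wedge e_{B^c}),\qquad
|B|\in\{3,5\},
\]
subject to one sum-zero condition for each partition $\{B,B^c\}$. Pushforward
embeds $H_1(X_\tau,\QQ)$ in $\bigwedge^2\QQ^6$, with $e_B=\sum_{i\in B}e_i$.
Put $e=\sum_ie_i$. The $\tau$-component of $d_2$ of our element is
\[
-\sum_{i\notin\tau}\bigl(g(\tau,\tau)+g(\tau,\{i\}^c)\bigr)\,e_i\wedge e.
\]
So it lies in the kernel exactly when $g(\tau,\{i\}^c)=-g(\tau,\tau)$ for all
$i\notin\tau$. The sum-zero conditions then read
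$g(\tau,\tau)=g(\tau^c,\tau^c)$ and $\sum_{\tau\not\ni i}g(\tau,\tau)=0$. Thus
$E_3^{0,2}$ is the space of functions of sum zero on the ten partitions into
two triples, which is $V_{42}$. By Lemma \ref{lem:K}, it has no nonzero map to
$E_3^{3,0}=K_\QQ^*$. Hence $E_\infty^{0,2}=V_{42}$, and
\[
r(6,2)=61+39+9=109.
\]

Finally, suppose that $H^*(M_8,L_I)$ has no $3$-torsion. Then
$H^2(M_8,L_I\otimes\FF_3)$ has the Brauer character of
$H^2(M_8,L_I\otimes\QQ)$. The term $E_\infty^{2,0}$ and the first two terms on
the right of \eqref{eq:E11} have the same Brauer characters over both fields.
It follows that the composition factors of $K_{\FF_3}$ occur, with at least the
same multiplicities, in the reduction of $V_{2211}\oplus V_{222}\oplus V_{42}$.
The representations $V_{2211}$ and $V_{42}$ have dimension $9$, the full power
of $3$ in $6!$, so they remain irreducible modulo $3$. By Lemma \ref{lem:K},
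the five-dimensional representations $V_{21111}$ and $V_{222}$ must then have
the same Brauer character. But their values on a transposition are $-3$ and
$-1$. So there is $3$-torsion. It lies in $H^3$, because the cohomology over
$\FF_3$ is confined to degrees $2$ and $3$.
\end{proof}

\end{document}
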